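\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[Sharp coefficient estimates in $H^p$]{A direct proof of two sharp coefficient estimates in $H^p$ with $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Brevig and Saksman found the sharp bound and the extremal functions for the second Taylor coefficient in $H^p$ with $0<p<1$, and for the third when $p=2/3$. We give short, self-contained proofs of both results which use no structure theorem for extremal functions.
\end{abstract}

\maketitle

\section{Introduction}
Let $0<p<\infty$. A function $f$ analytic in the unit disc $\mathbb{D}$ belongs to the Hardy space $H^p$ if
\[\|f\|_{H^p}^p = \sup_{0<r<1} \int_0^{2\pi} |f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\]
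is finite. We write $a_k(f)=f^{(k)}(0)/k!$ and consider, for $k\geq1$, the quantity
\begin{equation}\label{eq:problem}
	C(k,p) = \sup\left\{|a_k(f)| \,:\, \|f\|_{H^p}=1\right\}.
\end{equation}
A function attaining this supremum is called \emph{extremal}. The problem is unchanged if $f$ is replaced by a \emph{rotation} $\eta f(\omega z)$, where $|\eta|=|\omega|=1$.

Only the range $0<p<1$ is of interest, because $C(k,p)=1$ for $p\geq1$. Hardy and Littlewood \cite{HL32} showed that $C(k,p)=O(k^{1/p-1})$ in this range, and Bondarenko, Brevig, Saksman and Seip \cite{BBSS} obtained the exact value
\begin{equation}\label{eq:C1p}
	C(1,p) = \sqrt{\frac{2}{p}}\left(1-\frac{p}{2}\right)^{\frac{1}{p}-\frac{1}{2}}.
\end{equation}
The purpose of this note is to give simpler proofs of the following two theorems of Brevig and Saksman \cite{BS20}.

\begin{theorem}\label{thm:two}
	If $0<p<1$, then
	\[C(2,p) = \frac{2}{p}\left(1-\frac{p}{2}\right)^{\frac{2}{p}-1}.\]
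	The extremal functions are precisely the rotations of
	\[f(z) = \left(1-\frac{p}{2}\right)^{\frac{2}{p}}\left(1+\sqrt{\frac{2p}{2-p}}\,z+\frac{p}{2-p}\,z^2\right)^{\frac{2}{p}}.\]
\end{theorem}

\begin{theorem}\label{thm:three}
	For $k=3$ and $p=2/3$, the supremum in \eqref{eq:problem} is
	\[C(3,2/3) = \sqrt{\frac{2\left(1103+33\sqrt{33}\,\right)}{1153}}.\]
	The extremal functions are precisely the rotations of
	\[f(z) = \left(\frac{483-19\sqrt{33}}{1153}\right)^{\frac{3}{2}}\left(1+\sqrt{\frac{9+\sqrt{33}}{12}}\,z+\frac{1+\sqrt{33}}{8}\,z^2+\frac{\sqrt{15-\sqrt{33}}}{8}\,z^3\right)^3.\]
\end{theorem}

In \cite{BS20} the quantity maximized is $\mre a_k(f)$. Both displayed functions have $a_k(f)>0$, so that convention selects the rotations with $\eta=\omega^{-k}$.

The proofs in \cite{BS20} start from an extremal function, supplied by a normal family argument. A variational lemma and the Fej\'er--Riesz theorem show that it has the form $BQ^{2/p}$, where $B$ is a Blaschke product and $Q$ is a polynomial, both of degree at most $k$. Each possible degree of $B$ leads to a non-linear system in complex unknowns. There are three systems for Theorem~\ref{thm:two} and four for Theorem~\ref{thm:three}, and their solutions have to be compared.

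Brevig and S{\o}vik \cite{BS26} recently used a construction of de Leeuw and Rudin \cite{dLR58} to prove that extremals for bounded linear functionals on $H^p$ are outer when $0<p<1$. This gives the shortest earlier route known to us: one keeps the structure theorem and solves only the system in which $B$ is constant. For Theorem~\ref{thm:two} one could instead quote Suffridge \cite[Thm.~7]{Suffridge90}, who treated functions without zeros. According to the accounts in \cite[Sec.~5.2]{BS20} and \cite{BS26}, his approach is also built on a variational structure theorem.

We take the removal of zeros from \cite{dLR58,BS26}, and include its short proof. Our contribution is the observation that the structure theory can then be dropped altogether. A function without zeros is of the form $h^{2/p}$ with $h$ in $H^2$, and in both theorems nothing is lost by estimating $a_k(h^{2/p})$ from Parseval's identity alone. Theorem~\ref{thm:two} comes down to the inequality $2xy\leq x^2+y^2$ and one derivative, with no system to solve. Theorem~\ref{thm:three} comes down to maximizing a cubic form with three terms on the unit sphere of $\mathbb{R}^4$. The existence and the form of the extremal functions are read off from the cases of equality.

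The reduction to $H^2$ is carried out in Section~\ref{sec:prelim}. Sections~\ref{sec:two} and~\ref{sec:three}, which are independent of each other, contain the two computations. We close in Section~\ref{sec:remarks} with comments on the identity $C(2,p)=C(1,p)^2$ and on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}
We need two classical facts about a function $f\not\equiv0$ in $H^p$, both found in \cite[Ch.~2]{Duren}. First, $f$ has non-zero radial limits almost everywhere on the unit circle $\mathbb{T}$, and $\|f\|_{H^p}^p$ is the mean value of $|f|^p$ over $\mathbb{T}$. Second, there is F.~Riesz's factorization $f=BF$. Here $F$ is in $H^p$ and has no zeros in $\mathbb{D}$, while $B$ is a Blaschke product, so that $|B|\leq1$ in $\mathbb{D}$ and $|B|=1$ almost everywhere on $\mathbb{T}$.

The decomposition in the next lemma is that of de Leeuw and Rudin \cite[\S2.2]{dLR58}, and the norm estimate is that of Brevig and S{\o}vik \cite[proof of Thm.~1]{BS26}.

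\begin{lemma}\label{lem:split}
	Let $0<p<1$. If $\|f\|_{H^p}=1$ and $f$ has a zero in $\mathbb{D}$, then $f=f_+-f_-$, where $f_+$ and $f_-$ have no zeros in $\mathbb{D}$ and
	\[\|f_+\|_{H^p}+\|f_-\|_{H^p}<1.\]
\end{lemma}

\begin{proof}
	Write $f=BF$ and set $f_\pm=(1\pm B)^2F/4$, so that $f=f_+-f_-$. Since $B$ is not constant, we have $|B|<1$ in $\mathbb{D}$, and hence $f_\pm$ have no zeros there. Almost everywhere on $\mathbb{T}$ we have $|f_\pm|=w_\pm|f|$, where $w_\pm=(1\pm\mre B)/2$. Jensen's inequality for the probability measure $d\mu=|f|^p\,d\theta/(2\pi)$ gives
	\[\|f_+\|_{H^p}+\|f_-\|_{H^p} = \left(\int_{\mathbb{T}} w_+^p\,d\mu\right)^{\frac{1}{p}}+\left(\int_{\mathbb{T}} w_-^p\,d\mu\right)^{\frac{1}{p}} \leq \int_{\mathbb{T}} (w_++w_-)\,d\mu = 1.\]
	Equality would make $\mre B$ constant almost everywhere on $\mathbb{T}$, and hence in $\mathbb{D}$ by the Poisson formula. This is impossible, as $B$ is not constant.
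\end{proof}

Let $\mathcal{N}$ be the set of functions $h(z)=\sum_{n\geq0}c_nz^n$ which have no zeros in $\mathbb{D}$ and satisfy
\begin{equation}\label{eq:parseval}
	c_0>0, \qquad c_1\geq0, \qquad \sum_{n=0}^\infty |c_n|^2=1.
\end{equation}
For fractional powers we always choose the branch which is positive at the origin. By Parseval's identity, $\|h^{2/p}\|_{H^p}=1$ for every $h$ in $\mathcal{N}$.

\begin{lemma}\label{lem:reduce}
	Let $0<p<1$, $k\geq1$ and $M>0$, and suppose that $|a_k(h^{2/p})|\leq M$ for every $h$ in $\mathcal{N}$. If $\|f\|_{H^p}=1$, then $|a_k(f)|\leq M$, and equality is possible only if $f$ is a rotation of $h^{2/p}$ for some $h$ in $\mathcal{N}$.
\end{lemma}

\begin{proof}
	If $f$ has no zeros in $\mathbb{D}$, rotate it so that $f(0)>0$ and $f'(0)\geq0$. Then $f^{p/2}$ is in $\mathcal{N}$, so $|a_k(f)|\leq M$. If $f$ has a zero, we apply this bound to $f_\pm/\|f_\pm\|_{H^p}$, with $f_\pm$ from Lemma~\ref{lem:split}, and obtain
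	\[|a_k(f)| \leq |a_k(f_+)|+|a_k(f_-)| \leq M\left(\|f_+\|_{H^p}+\|f_-\|_{H^p}\right) < M. \qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
Set $q=2/p-1>1$. Let $h$ be in $\mathcal{N}$ and put $t=c_0^2$. The binomial series gives
\[a_2(h^{2/p}) = \frac{1}{p}\,t^{\frac{1}{p}-1}\left(2c_0c_2+qc_1^2\right),\]
and by \eqref{eq:parseval} we have
\begin{equation}\label{eq:key}
	\left|2c_0c_2+qc_1^2\right| \leq 2c_0|c_2|+qc_1^2 \leq \frac{c_0^2}{q}+q|c_2|^2+qc_1^2 \leq \frac{t}{q}+q(1-t).
\end{equation}
Let $t_0=(1-p/2)^2$. Since $1-q^{-2}=(1-p)/t_0$, it follows that
\[\big|a_2(h^{2/p})\big| \leq \varphi(t), \qquad\text{where}\qquad \varphi(t)=\frac{q}{p}\,t^{\frac{1}{p}-1}\left(1-(1-p)\frac{t}{t_0}\right).\]
The derivative $\varphi'(t)=qp^{-2}(1-p)\,t^{1/p-2}(1-t/t_0)$ has the sign of $t_0-t$. Therefore
\begin{equation}\label{eq:bound}
	\big|a_2(h^{2/p})\big| \leq \varphi(t_0) = \frac{2}{p}\left(1-\frac{p}{2}\right)^{\frac{2}{p}-1},
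\end{equation}
with equality if and only if $c_0=1-p/2$ and equality holds throughout \eqref{eq:key}.

Suppose that this is the case. The third inequality in \eqref{eq:key} shows that $c_n=0$ for $n\geq3$, and the second that $|c_2|=c_0/q=p/2$. Thus $c_1^2=1-c_0^2-|c_2|^2=p(1-p/2)$ is positive, and the first inequality shows that $c_2>0$. In other words,
\[h(z) = \left(1-\frac{p}{2}\right)\left(1+\sqrt{\frac{2}{q}}\,z+\frac{z^2}{q}\right).\]
Conversely, this polynomial satisfies \eqref{eq:parseval} and its zeros $\sqrt{q}\,e^{\pm3\pi i/4}$ lie outside $\mathbb{D}$. So it belongs to $\mathcal{N}$, and it gives equality in \eqref{eq:key} and \eqref{eq:bound}. The theorem now follows from Lemma~\ref{lem:reduce}. \qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}
Here $2/p=3$, and $a_3(h^3)=P(c_0,c_1,c_2,c_3)$ for the cubic form
\[P(x) = 3x_0^2x_3+6x_0x_1x_2+x_1^3.\]
Let $M$ be the maximum of $P$ on the unit sphere of $\mathbb{R}^4$. For $h$ in $\mathcal{N}$, we have
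\begin{equation}\label{eq:cubic}
	|a_3(h^3)| \leq P(c_0,c_1,|c_2|,|c_3|) \leq M\left(c_0^2+c_1^2+|c_2|^2+|c_3|^2\right)^{\frac{3}{2}} \leq M.
\end{equation}

As $P$ has positive coefficients, the maximum $M$ is attained at a point with non-negative coordinates. Let $x$ be any such point. Testing at $(1,1,1,1)/2$ shows that $M\geq5/4$. This rules out $x_0=0$, which would give $P(x)\leq1$, and also $x_1=0$, which would give $P(x)\leq3(1-x_3^2)x_3\leq2/\sqrt{3}$. We may therefore write $x=x_0(1,\beta,\gamma,\alpha)$ with $x_0,\beta>0$ and $\gamma,\alpha\geq0$.

The gradient of $P$ at $x$ is a multiple of $x$, and $x\cdot\nabla P(x)=3M$ by homogeneity. Hence $\nabla P(x)=3Mx$. With $\lambda=M/x_0$, this reads
\[\lambda=2\alpha+2\beta\gamma, \qquad \lambda\beta=2\gamma+\beta^2, \qquad \lambda\gamma=2\beta, \qquad \lambda\alpha=1,\]
which is the real form of the last system in \cite[Sec.~4]{BS20}. The third and fourth equations give $\gamma=2\alpha\beta$. Multiplying the first by $\alpha$ and the second by $\alpha/\beta$, we then get
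\[1=2\alpha^2+\gamma^2 \qquad\text{and}\qquad 1=4\alpha^2+\frac{\gamma}{2}.\]
Thus $4\gamma^2-\gamma-2=0$, and since $\gamma\geq0$ we find that
\[\gamma=\frac{1+\sqrt{33}}{8}, \qquad \alpha^2=\frac{2-\gamma}{8}=\frac{15-\sqrt{33}}{64}, \qquad \beta^2=\frac{\gamma^2}{4\alpha^2}=\frac{9+\sqrt{33}}{12}.\]
These values give $x_0^{-2}=1+\beta^2+\gamma^2+\alpha^2=(483+19\sqrt{33})/192$, whence
\[x_0^2=\frac{483-19\sqrt{33}}{1153} \qquad\text{and}\qquad M^2=\frac{x_0^2}{\alpha^2}=\frac{2\left(1103+33\sqrt{33}\,\right)}{1153}.\]
In particular, the point $x$ is unique and all its coordinates are positive.

If equality holds throughout \eqref{eq:cubic}, then $c_n=0$ for $n\geq4$ and $(c_0,c_1,|c_2|,|c_3|)=x$. Moreover, the terms $3c_0^2c_3$ and $6c_0c_1c_2$ have the same argument as $c_1^3>0$, so $c_2$ and $c_3$ are positive. This means that
\[h(z)=x_0\left(1+\beta z+\gamma z^2+\alpha z^3\right).\]
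Conversely, the cube of this polynomial has norm $1$ in $H^{2/3}$ and third coefficient $P(x)=M$, regardless of where its zeros lie. Lemma~\ref{lem:reduce} completes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{} The identity $C(2,p)=C(1,p)^2$ was noticed in \cite{BS20} by comparing the two formulas. A variant of Section~\ref{sec:two} shows where the two factors come from. Let $K$ be the right-hand side of \eqref{eq:C1p}, so that $K^2=q^q/(q+1)^{q-1}$. For $x,y\geq0$ we have
\begin{equation}\label{eq:amgm}
	(q+1)x^qy\leq K(x^2+y^2)^{\frac{q+1}{2}} \qquad\text{and}\qquad x^{q-1}\sqrt{x^2+q^2y^2}\leq K(x^2+y^2)^{\frac{q}{2}}.
\end{equation}
Both are instances of the inequality between weighted arithmetic and geometric means. For the first, take $x^2$ and $qy^2$ with weights $q$ and $1$. For the second, take $x^2$ and $(x^2+q^2y^2)/(q+1)$ with weights $q-1$ and $1$.

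Since $a_1(h^{2/p})=(q+1)c_0^qc_1$, the first inequality and Lemma~\ref{lem:reduce} yield the upper bound in \eqref{eq:C1p}. For the second coefficient, put $y=c_1/\sqrt{2}$. The Cauchy--Schwarz inequality and one application of each estimate in \eqref{eq:amgm} give
\begin{align*}
	\big|a_2(h^{2/p})\big| = (q+1)c_0^{q-1}\left|c_0c_2+qy^2\right| &\leq (q+1)c_0^{q-1}\sqrt{c_0^2+q^2y^2}\,\sqrt{|c_2|^2+y^2} \\
	&\leq K(q+1)\left(c_0^2+y^2\right)^{\frac{q}{2}}\sqrt{|c_2|^2+y^2} \leq K^2.
\end{align*}

\subsection{} The estimate \eqref{eq:cubic} and its sharpness depend only on $2/p$ being an integer. Hence, for all integers $n\geq3$ and $k\geq1$, the same reasoning gives
\[C(k,2/n)=\max\Bigg\{\sum_{j_1+\cdots+j_n=k}x_{j_1}\cdots x_{j_n} \,:\, x_0,\ldots,x_k\geq0,\ \sum_{j=0}^k x_j^2=1\Bigg\}.\]
If $2/p$ is not an integer and $k>2/p$, then $a_k(h^{2/p})$ contains a non-zero multiple of $c_0^{2/p-k}c_1^k$ and is unbounded under the constraints \eqref{eq:parseval} alone. In those cases more information about $h$ is needed, such as that provided by the structure theorem of \cite{BS20}, which holds for every $k$.

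\end{document}
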